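\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf M}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gain}{gain}

\title{Local Variational Properties of Free Boundary Critical Submanifolds\\ and the Morse Index of the Widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
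\maketitle

\begin{abstract}
We study a compact free-boundary critical submanifold, of any codimension, for the area or for an integrand that is elliptic up to the free boundary. In a flat neighborhood of it, we bound the energy of a relative cycle from below by a smooth function of finitely many variables plus a quadratic remainder. Neither two-sidedness nor non-degeneracy is assumed, and with $\mathbb Z_2$ coefficients no orientability is needed.

In particular, strict stability implies local minimality with a sharp quadratic estimate, and local minimality in the smooth and flat topologies are equivalent. An example shows that interior ellipticity alone does not suffice.

As an application, for generic metrics in dimensions $3\le n+1\le7$ and every $k$, the $k$-th free-boundary width is the area of a multiplicity-one hypersurface of Morse index exactly $k$.
\end{abstract}

\tableofcontents

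\section{Introduction}

\subsection{Background and Main Results}

A smooth function on $\R^d$ grows quadratically away from a critical point with positive definite Hessian. For geometric functionals this does not follow from Taylor's formula. The second variation sees only smooth deformations, while a nearby cycle may have extra sheets, handles and long thin tentacles. White \cite{W} overcame this difficulty for fixed boundaries. Jiao, Zhao and Zhu \cite{JZZ} asked for the free-boundary counterpart. They proved that a two-sided, strictly stable free-boundary minimal hypersurface is a strict local minimizer of mass. This leaves the general case.

\begin{question}\label{q1}
Is a strictly stable free-boundary critical submanifold, of any codimension and for any elliptic functional, a local minimizer among relative cycles? If so, how fast does the energy grow?
\end{question}

Let $N$ be a compact manifold with possibly empty boundary. Let $\Sigma^m\subset N$, $1\le m<\dim N$, be smooth, compact and \emph{properly embedded}: $\partial\Sigma=\Sigma\cap\partial N$, and this intersection is transverse. Coefficients are in $\mathbb G=\mathbb Z_2$, or in $\mathbb G=\mathbb Z$ if $\Sigma$ is oriented. Let $\Phi$ be a smooth positive parametric integrand. We call $\Sigma$ \emph{critical} if the first variation of $\Phi$ at $\Sigma$ vanishes for all vector fields tangent to $\partial N$. The mass $\M$ and the relative flat norm $\F$ refer to a metric in which $\Sigma$ meets $\partial N$ orthogonally.

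For $x\in\Sigma$, let $H_x$ and $P_x$ be the tangent cones of $N$ and $\Sigma$ at $x$. If $x\in\partial\Sigma$, they are a half-space and a half-plane. Let $\Phi_x$ be the integrand frozen at $x$. We say that $\Phi$ is \emph{elliptic along $\Sigma$} if there is $\kappa>0$ such that
\begin{equation}\label{ell}
\Phi_x(P_x+R)-\Phi_x(P_x)\ge\kappa\bigl(\M(P_x+R)-\M(P_x)\bigr)
\end{equation}
for every $x\in\Sigma$ and every compactly supported relative $m$-cycle $R$ of $(H_x,\partial H_x)$. Both differences are computed in a large ball. At interior points this is Almgren's ellipticity, required only at the tangent planes of $\Sigma$. For the area functional and a free-boundary minimal $\Sigma$, \eqref{ell} holds trivially with $\kappa=1$.

\begin{theorem}[Corollary \ref{cor}]\label{A}
Let $\Sigma$ be critical and strictly stable, and let $\Phi$ be elliptic along $\Sigma$. There are $\varepsilon,c>0$ such that every relative cycle $T$ with $\F(T-\Sigma)<\varepsilon$ satisfies
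\[
\Phi(T)\ge\Phi(\Sigma)+c\,\F(T-\Sigma)^2 .
\]
\end{theorem}

The exponent $2$ is optimal, and properness cannot be dropped. Nor can \eqref{ell} be dropped on $\partial\Sigma$. If ``elliptic'' is read in the interior sense only, the answer to Question \ref{q1} is negative, even for uniformly convex integrands (Example \ref{ex}).

For orientable, two-sided, non-degenerate minimal hypersurfaces of positive index, \cite{JZZ} also gives a local min--max characterization. In finite dimensions, the splitting lemma describes a function near any critical point, degenerate or not.

\begin{question}
Is the energy in a flat neighborhood of an arbitrary critical submanifold governed by a function of finitely many variables?
\end{question}

Our main result says that it is. Theorem \ref{A} is the case in which there are no variables.

\begin{theorem}[Theorem \ref{main}]\label{B}
Let $\Sigma$ be critical, and let $\Phi$ be elliptic along $\Sigma$. Put $k=\operatorname{index}(\Sigma)+\operatorname{nullity}(\Sigma)$. There are a smooth family of properly embedded submanifolds $\gamma_a$, $a\in\overline B{}^k_\rho$, with $\gamma_0=\Sigma$, and an $\F$-Lipschitz map $s$ from relative cycles to $\R^k$ with $s(\gamma_a)=a$, such that for some $\varepsilon,c>0$,
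\[
\Phi(T)\ge\Phi(\gamma_{s(T)})+c\,\F(T-\gamma_{s(T)})^2
\qquad\text{whenever }\F(T-\Sigma)<\varepsilon .
\]
\end{theorem}

This gives the local min--max characterization in every codimension, and for flat-continuous families of mod $2$ cycles. It also shows that a local minimizer among smooth submanifolds, however degenerate, is a local minimizer in the flat topology. The mod $2$ statement lets us identify the Morse index for all the widths $\omega_k$.

\begin{theorem}\label{C}
Let $N^{n+1}$ be a compact connected manifold with boundary, $3\le n+1\le7$, and let $k\ge1$. For an open and dense set of smooth metrics $g$, there is a smooth, two-sided, properly embedded, non-degenerate free-boundary minimal hypersurface $\Sigma$, possibly disconnected, with
\[
\mathcal H^n(\Sigma)=\omega_k(N,g)\qquad\text{and}\qquad\operatorname{index}(\Sigma)=k .
\]
For a generic metric this therefore holds for all $k$ at once.
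\end{theorem}

\subsection{Related Works and Motivation from Min--Max Theory}

The closest work is \cite{JZZ}. It treats the area functional in codimension one, in tubular and in flat neighborhoods, without a rate of growth. It also proves the case $k=1$ of Theorem \ref{C} for generic metrics.

For empty or fixed boundary, the non-degenerate theory is due to White \cite{W}. Inauen and Marchese \cite{IM} proved the quadratic estimate in a flat neighborhood for integral currents. Other flat-neighborhood statements for closed submanifolds appear in \cite{MN,DP}, and for anisotropic surfaces in three-manifolds in \cite{JZ}. Chodosh, Engelstein and Spolaor \cite{CES} obtained \L ojasiewicz-type inequalities for closed hypersurfaces that may be degenerate. They use the Lyapunov--Schmidt reduction of \cite{S2}, as we do.

Condition \eqref{ell} on $\partial\Sigma$ is a parametric form of the quasiconvexity at the boundary of Ball and Marsden \cite{BM}. For non-parametric integrals, the corresponding sufficiency theorem is due to Grabovsky and Mengesha \cite{GM}; see also \cite{CC}.

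On closed manifolds, the generic equality between the index and $k$ is the theorem of Marques and Neves \cite{MN} combined with that of Zhou \cite{Zh}. With boundary, the bound $\operatorname{index}\le k$ is due to Guang, Li, Wang and Zhou \cite{GLWZ}, and generic multiplicity one to Sun, Wang and Zhou \cite{SWZ}. Theorem \ref{C} supplies the lower bound.

\subsection{Idea of Proofs}

The arguments of \cite{W,JZZ} replace a competitor by a minimizer and then apply regularity theory. We work with the competitor itself. If its excess is $e$, we find a graph of small slope that differs from it by a cycle of mass not much larger than $e$. By the isoperimetric inequality, that cycle has flat norm $o(e)$. Up to $o(e)$, the energy then splits into a graph part, controlled by the second variation, and a remainder, controlled by \eqref{ell}. This follows the splitting into weak and strong variations in \cite{GM}. The graph comes from a maximal function truncation, as in \cite{DS}, at a level chosen as in \cite{DMS}.

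For Theorem \ref{C} we vary the metric, in the spirit of \cite{IMN}. By Baire's theorem, $\omega_k$ is locally the area of a single branch of minimal hypersurfaces $\Sigma$, on a dense open set of metrics. We then shrink the metric away from $\Sigma$, which cannot change $\omega_k$. The shrinking and a version of the catenoid estimate \cite{KMN} lower every slice of an almost optimal sweepout except those near $\Sigma$. If the index is not $k$, Theorem \ref{B} and a cut-and-paste argument modelled on \cite{MN} remove these slices too.

\subsection{Organization of the Paper}

Section \ref{s2} fixes notation. Section \ref{s3} constructs the tubular neighborhood and the Lipschitz approximation. Section \ref{s4} proves Theorems \ref{A} and \ref{B} and discusses their sharpness. Section \ref{s5} proves Theorem \ref{C}.

\section{Preliminaries}\label{s2}

\subsection{Relative Cycles}

A \emph{chain} is a rectifiable $\mathbb G$-chain of finite mass; see \cite{Fe,S1}. Its part in $\partial N$ is always discarded, and boundaries are computed in $N\setminus\partial N$. We write $\Z=\Z_m(N,\partial N;\mathbb G)$ for the relative $m$-cycles, and
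\[
\F(T)=\inf\{\M(A)+\M(B):T=A+\partial B\}.
\]
The mass measure of $T$ is $\|T\|$ and its varifold is $|T|$. A submanifold is identified with its multiplicity-one cycle.

Mass is lower semicontinuous on $(\Z,\F)$, and its sublevel sets are compact \cite[2.3, 2.4]{LMN}. Flat convergence together with convergence of mass implies varifold convergence \cite{Pi}.

We use the relative isoperimetric inequality, which follows from the usual one by doubling. In a compact manifold with boundary, a relative $p$-cycle of small mass $\mu$ vanishes if $p=0$, and bounds a chain of mass at most $C\mu^{1+1/p}$ if $p\ge1$. In particular,
\begin{equation}\label{iso}
\F(R)\le C\,\M(R)^{1+1/m}\qquad\text{for }R\in\Z .
\end{equation}

\subsection{Integrands}

An \emph{integrand} $\Xi$ is a positively $1$-homogeneous function on the simple $m$-vectors of $TN$. It is assumed smooth away from zero, and even if $\mathbb G=\mathbb Z_2$. The energy $\Xi(T)=\int\Xi(\vec T)\,d\|T\|$ does not depend on the metric. Comparing multiplicities pointwise gives
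\begin{equation}\label{lip}
|\Xi(S+R)-\Xi(S)|\le\sup|\Xi|\cdot\M(R),
\end{equation}
where the supremum is over unit $m$-vectors tangent to $R$. This inequality also holds when $\Xi$ is only Borel.

\section{Tubular Neighborhood and Lipschitz Approximation}\label{s3}

Let $\pi:\nu\Sigma\to\Sigma$ be the normal bundle, with points $(x,y)$. We identify $\nu\Sigma$ with a neighborhood of $\Sigma$, by an embedding whose differential along $\Sigma$ is the identity and under which $\partial N$ corresponds to $\pi^{-1}(\partial\Sigma)$. To obtain one, shrink the fibers to small balls and apply the exponential map of a metric for which $\partial N$ is totally geodesic. Put $K_r=\{|y|\le r\}$. Fix a smooth function $h$ on $N$ with $h=|y|^2$ on $K_2$ and $h\ge4$ elsewhere.

In this section and the next, we replace the metric by one that equals the Sasaki metric of the normal connection on $K_3$. The metric along $\Sigma$ is unchanged, so \eqref{ell} is unaffected, and $\F$ changes by a bounded factor. Define the integrand $\mathcal E(\xi)=(1+h)|\xi|$ and the \emph{excess}
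\[
E(T)=\mathcal E(T)-\mathcal E(\Sigma)=\M(T)-\M(\Sigma)+\int h\,d\|T\| .
\]
Let $\Gamma_u\in\Z$ be the graph of a Lipschitz section $u$. If $\|u\|_{W^{1,\infty}}\le1$, then $E(\Gamma_u)$ is comparable to $\|u\|_{H^1}^2$. For $B\subset\Sigma$ we write $|B|=\mathcal H^m(B)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $T\in\Z$ is supported in $K_1$ and $\F(T-\Sigma)$ is small, then $\pi_\#T=\Sigma$.
\item If $u$ and $v$ have $W^{1,\infty}$ norm at most $1$, then $\F(\Gamma_u-\Gamma_v)$ is comparable to $\|u-v\|_{L^1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $A+\partial B$ is supported in $K_1$. Restrict $A$ and $B$ to a suitable $K_r$, $1<r<2$, and absorb the slice of $B$ into $A$. This gives a decomposition inside $K_2$ with at most twice the total mass.

In (1), projecting such a decomposition shows that $\pi_\#T-\Sigma$ has small mass. It vanishes by the constancy theorem. In (2), slicing the decomposition by $\pi$ gives $|u(x)-v(x)|\le2\M(A_x)+\M(B_x)$ for almost every $x$, and we integrate. The reverse bound comes from the linear homotopy between $u$ and $v$.
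\end{proof}

\begin{lemma}\label{approx}
Let $T\in\Z$ be supported in $K_1$, with $\pi_\#T=\Sigma$. Then $E:=E(T)\ge\int h\,d\|T\|$. For $0<\lambda\le1$ there are Borel sets $B_\lambda\subset\Sigma$, decreasing in $\lambda$, and sections $u_\lambda$ with $\|u_\lambda\|_{W^{1,\infty}}\le\lambda$, such that $T=\Gamma_{u_\lambda}$ over $\Sigma\setminus B_\lambda$ and
\[
\int_0^1\lambda|B_\lambda|\,d\lambda\le CE,\qquad
|B_\lambda|+\M(T-\Gamma_{u_\lambda})\le C\lambda^{-2}E,\qquad
\|u_\lambda\|_{H^1}^2\le CE .
\]
\end{lemma}

\begin{proof}
Let $J\le1$ be the Jacobian of $\pi$ on the tangent planes of $T$, and put $\theta=\sqrt{1-J^2}$. A unit tangent vector of $T$ has vertical part of length at most $\theta$. Let $\mathfrak n(x)\ge1$ be the mass of the slice of $T$ over $x$. By the area formula,
\[
E=\int(1-J+|y|^2)\,d\|T\|+\int_\Sigma(\mathfrak n-1).
\]
This proves the first assertion. It also gives
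\begin{equation}\label{tilt}
\int(\theta^2+|y|^2)\,d\|T\|\le2E,\qquad
\|T\|(\pi^{-1}B)\le|B|+E\quad\text{for Borel }B\subset\Sigma .
\end{equation}
Let $Z$ be the set $\{\mathfrak n\ne1\}$, enlarged by a null set that contains $\pi(\{J=0\})$ and the exceptional sets below. Then $|Z|\le E$, and over $\Sigma\setminus Z$ the cycle $T$ is a multiplicity-one graph.

We extend this graph to a $BV$ map. Embed $\nu\Sigma$ in a trivial bundle, with fiber coordinates $y^i$. Reduce $T$ modulo $2$ and push it forward by $(x,y)\mapsto(x,y^i)$. The result, together with $\Sigma\times\{-2\}$, is the relative boundary of a bounded set $\Omega_i\subset\Sigma\times\R$ of finite perimeter. Define $\bar u^i(x)$ as the length of the fiber of $\Omega_i$ over $x$, minus $2$. This is the alternating sum of the ordered $y^i$-coordinates of the slice of $T$. So $\bar u=(\bar u^i)$ describes $T$ over $\Sigma\setminus Z$.

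The measure $|D\bar u^i|$ is at most the projection of $|D_x1_{\Omega_i}|$. On the tangent planes of $T$ we have $|dy^i|\le C(\theta+|y|)$. The area formula therefore gives
\[
|\bar u|\,dx+|D\bar u|\le C\mu,\qquad \mu:=\pi_\#\bigl((\theta+|y|)\|T\|\bigr).
\]
Let $\mathcal M$ be the maximal operator on $\Sigma$. Outside a null set, we have the standard estimates
\[
|\bar u(x)|\le C\mathcal M\mu(x),\qquad
|\bar u(x)-\bar u(x')|\le C\,d(x,x')\bigl(\mathcal M\mu(x)+\mathcal M\mu(x')\bigr).
\]
Put $B_\lambda=Z\cup\{\mathcal M\mu>\lambda/C_0\}$. Take a Lipschitz extension of $\bar u|_{\Sigma\setminus B_\lambda}$ and project it to $\nu\Sigma$. For a large constant $C_0$, this gives $u_\lambda$ with $\|u_\lambda\|_{W^{1,\infty}}\le\lambda$.

Write $\mu=\mu_1\,dx+\mu_2$, where $\mu_1\,dx$ is the contribution of $\{J\ge1/2\}\setminus\pi^{-1}Z$. The formula for $E$ and \eqref{tilt} give $\int\mu_1^2\le CE$ and $\mu_2(\Sigma)\le CE$. The $L^2$ and weak $L^1$ bounds for $\mathcal M$ yield
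\[
\int_0^1\lambda|B_\lambda|\,d\lambda\le|Z|+C\int\mu_1^2+C\mu_2(\Sigma)\le CE .
\]
By monotonicity, $\lambda^2|B_\lambda|\le CE$. The remaining estimates follow from \eqref{tilt}, since $|u_\lambda|+|\nabla u_\lambda|\le C(|y|+\theta)$ almost everywhere off $B_\lambda$.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{s4}

Assume that $\Sigma$ is critical and that $\Phi$ is elliptic along $\Sigma$. The functional $\A(u)=\Phi(\Gamma_u)$ is the integral over $\Sigma$ of a smooth Lagrangian in $(x,u,\nabla u)$, and $\A'(0)=0$. The second variation is $Q=\A''(0)$, defined on $H^1$ sections with no boundary condition. Strict stability means that $Q$ is positive definite.

Let $\K$ be the span of the eigensections of $Q$ with eigenvalue at most $0$, and let $\Pi$ be the $L^2$ projection onto $\K$. We check below that $\K$ has finite dimension; this dimension is the index plus the nullity. The precise form of Theorem \ref{B} is as follows.

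\begin{theorem}\label{main}
There are $\rho,\varepsilon,c>0$, a smooth family of diffeomorphisms $\Psi_a$ of $N$, $a\in\overline B_\rho\subset\K$, with $\Psi_0=\mathrm{id}$, and a Lipschitz map $s:(\Z,\F)\to\K$ with the following properties. Put $\gamma_a=(\Psi_a)_\#\Sigma$ and $f(a)=\Phi(\gamma_a)$.
\begin{enumerate}
\item $s(\gamma_a)=a$, and $f(a)=\Phi(\Sigma)+\frac12Q(a,a)+O(|a|^3)$.
\item If $\F(T-\Sigma)<\varepsilon$, then $a=s(T)$ lies in $B_\rho$ and
\[
\Phi(T)-f(a)\ \ge\ c\,E\bigl((\Psi_a^{-1})_\#T\bigr)\ \ge\ c^2\,\F(T-\gamma_a)^2 .
\]
\end{enumerate}
\end{theorem}

\subsection{The Finite-Dimensional Family}\label{family}

Apply \eqref{ell} to the graph of $t\varphi$, where $\varphi$ has compact support in $P_x$ and need not vanish on $\partial P_x$. Letting $t\to0$ shows that the principal part of $Q$, frozen at $x$, is at least $\kappa\int|D\varphi|^2$. A partition of unity then gives G{\aa}rding's inequality on all of $H^1$. Hence the spectrum of $Q$ is discrete and bounded below. Elliptic regularity holds for the natural boundary condition \cite[Chapter 4]{Mc}, so $\K$ is a finite-dimensional space of smooth sections. Moreover, for some $c_0>0$,
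\begin{equation}\label{coer}
Q(u,u)\ge2c_0\|u\|_{H^1}^2-C|\Pi u|^2 .
\end{equation}

For small $a\in\K$ we solve for a section $w_a$ and a multiplier $\tau_a\in\K$ such that
\begin{equation}\label{LS}
\Pi w_a=a,\qquad\A'(w_a)\varphi=\langle\tau_a,\varphi\rangle_{L^2}\quad\text{for all sections }\varphi .
\end{equation}
Let $\mathcal L$ and $\mathcal B$ be the Euler--Lagrange operator and the natural boundary operator of $\A$. For large $l$, the map $(w,\tau)\mapsto(\mathcal Lw-\tau,\mathcal Bw,\Pi w)$ is smooth from $H^l\times\K$ to $H^{l-2}\times H^{l-3/2}(\partial\Sigma)\times\K$. Its derivative at $0$ is invertible: one solves on $\K^\perp$ by \eqref{coer}, Lax--Milgram and regularity, and the equation on $\K$ determines $\tau$. The inverse function theorem gives $w_a=a+O(|a|^2)$ and $\tau_a=O(|a|)$. By elliptic bootstrapping, $w_a(x)$ is smooth in $(a,x)$.

Fix a compactly supported cutoff $\chi$ with $\chi=1$ on $[0,2]$, and set
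\[
\Psi_a(x,y)=\bigl(x,\;y+\chi(|y|)w_a(x)\bigr),
\]
extended by the identity. For small $a$ this is a diffeomorphism, and $\gamma_a=\Gamma_{w_a}$.

By Lemma \ref{basic}, the map $\Gamma_u\mapsto\Pi u$ is $\F$-Lipschitz on the graphs with $\|u\|_{W^{1,\infty}}\le1$. Let $s$ be a Lipschitz extension to $\Z$, given by McShane's formula in each coordinate. Part (1) of Theorem \ref{main} follows.

\subsection{Almost Minimality}

The right side of \eqref{ell} is nonnegative, as one sees by projecting orthogonally onto $P_x$. So we may decrease $\kappa$. We choose it so small that
\begin{equation}\label{kappa}
\Lambda:=\Phi-\kappa\mathcal E\ \text{ is positive},\qquad
\kappa E(\Gamma_u)\le c_0\|u\|_{H^1}^2\quad\text{if }\|u\|_{W^{1,\infty}}\le1 .
\end{equation}
Since $h=0$ on $\Sigma$, condition \eqref{ell} reads $\Lambda_x(P_x+R)\ge\Lambda_x(P_x)$.

\begin{lemma}\label{almost}
For every $R\in\Z$ and every sufficiently small $\ell>0$,
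\[
\Lambda(\Sigma+R)\ge\Lambda(\Sigma)-C\ell\,\M(R)-C\ell^{-1}\F(R).
\]
\end{lemma}

\begin{proof}
For a chain $S$ put $D(S)=\Lambda(\Sigma+S)-\Lambda(\Sigma)$. This is Lipschitz in mass by \eqref{lip}, and additive when $S$ is split along a Borel partition of $N$.

Write $R=A+\partial B$ with $\M(A)+\M(B)\le2\F(R)$. Embed $N$ in a Euclidean space. By slicing, we can translate a grid of cubes $C_i$ of side $\ell$ so that the relative cycles $R_i=\partial(B\llcorner C_i)$ satisfy
\[
\sum_i\M\bigl(R_i-(\partial B)\llcorner C_i\bigr)\le C\ell^{-1}\M(B).
\]
Hence
\[
D(R)\ge\sum_iD(R_i)-C\ell^{-1}\F(R),\qquad
\sum_i\M(R_i)\le\M(R)+C\ell^{-1}\F(R).
\]
It remains to show that $D(R_i)\ge-C\ell\,\M(R_i)$.

If $\spt R_i$ misses $\Sigma$, this holds because $\Lambda>0$. Otherwise choose $x\in\Sigma$ within distance $C\ell$ of $\spt R_i$. Take $x\in\partial\Sigma$ if $\spt R_i$ meets $\partial N$, which is possible by transversality, and take $x\in\spt R_i$ if it does not. Use a chart into $T_xN$ with differential the identity at $x$ that straightens $\Sigma$, and in the first case also $\partial N$. Such charts exist with uniform bounds. In the chart, $R_i$ is a relative cycle of $(H_x,\partial H_x)$, and $|\Lambda-\Lambda_x|\le C\ell$ on its support. Now apply \eqref{lip} to $\Lambda-\Lambda_x$ and \eqref{ell} to $\Lambda_x$.
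\end{proof}

\subsection{Replacement by a Graph}

\begin{proposition}\label{replace}
Let $\Phi_j\to\Phi$ smoothly, and suppose that the first variation of $\Phi_j$ at $\Sigma$ along any section $z$ is bounded by $C\|z\|_{L^1}$. Put $\Lambda_j=\Phi_j-\kappa\mathcal E$. Let $T_j\ne\Sigma$ be relative cycles with $\F(T_j-\Sigma)\to0$ and $\limsup E(T_j)\le0$.

Then, for large $j$, the excess $e_j=E(T_j)$ is positive and $\F(T_j-\Sigma)^2\le Ce_j$. Moreover, there are sections $u_j\to0$ in $W^{1,\infty}$ with
\[
\|u_j\|_{H^1}^2\le Ce_j,\qquad
\F(T_j-\Gamma_{u_j})=o(e_j),\qquad
\Lambda_j(T_j)\ge\Lambda_j(\Gamma_{u_j})-o(e_j).
\]
\end{proposition}

\begin{proof}
We omit the index $j$, except on the integrands.

\medskip\noindent\textbf{Step 1. Cutting off the far part.}
Lower semicontinuity of mass gives $\int h\,d\|T\|\to0$. Hence $\mu:=\|T\|(N\setminus K_{1/2})\to0$. Choose $r\in(1/2,1)$ such that the slice of $T$ at $|y|=r$ has mass at most $C\mu$. Fill it by the isoperimetric inequality in the manifold $\{|y|=r\}$; the constants are uniform in $r$. We obtain a relative cycle
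\[
T'=T\llcorner K_r-S_0,\qquad\spt T'\subset K_1,\qquad\M(S_0)=o(\mu).
\]
By Lemma \ref{basic}, $\pi_\#T'=\Sigma$, so Lemma \ref{approx} applies to $T'$.

Put $b=\mathcal E(T\llcorner(N\setminus K_r))$. Then
\[
\mu\le b+4E(T')+o(\mu),\qquad e=E(T')+b+o(\mu),
\]
so $e=(1+o(1))(E(T')+b)$. If $E(T')+b$ were zero, then $T=T'$ would be supported in $\Sigma$ and hence equal to $\Sigma$. Thus $0<e\to0$. Since $\Lambda_j>0$, we also have
\begin{equation}\label{cut}
E(T')\le2e,\qquad\M(T-T')\le Ce,\qquad\Lambda_j(T)\ge\Lambda_j(T')-o(e).
\end{equation}

\medskip\noindent\textbf{Step 2. Choice of the graph.}
Let $v$ be the approximation of $T'$ at level $1$. Then $\M(T'-\Gamma_v)\le Ce$, and
\[
\F(T-\Sigma)\le Ce+C\|v\|_{L^1}\le C\sqrt e .
\]
Since $\int_0^1\lambda^2|B_\lambda|\,\frac{d\lambda}{\lambda}\le Ce$, there is $\lambda\in[e^{1/(8m)},e^{1/(16m)}]$ with
\begin{equation}\label{level}
\lambda^2|B_\lambda|\le\frac{Ce}{\log(1/e)}=o(e).
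\end{equation}
Put $u=u_\lambda$, $B=B_\lambda$ and $\beta=e^{1-1/(4m)}$. Then
\begin{equation}\label{small}
|B|+\M(T'-\Gamma_u)\le C\beta,\qquad\beta^{1+1/(2m)}=o(e).
\end{equation}
By \eqref{iso} and \eqref{cut}, it follows that $\F(T-\Gamma_u)=o(e)$.

\medskip\noindent\textbf{Step 3. Splitting the energy.}
Let $z=v-u$. Both $z$ and $\nabla z$ vanish almost everywhere off $B$, and $\|z\|_{H^1}^2\le Ce$. By \eqref{level}, Lemma \ref{basic} and \eqref{iso},
\[
\lambda\|z\|_{W^{1,1}}\le C\lambda|B|^{1/2}e^{1/2}=o(e),\qquad
\|z\|_{L^1}\le C\F(\Gamma_v-\Gamma_u)\le C|B|^{1+1/m}=o(e).
\]
The Lagrangians of $\Lambda_j$ have uniformly bounded second derivatives on bounded sets. Hence
\begin{equation}\label{split1}
\begin{aligned}
\Lambda_j(\Gamma_v)-\Lambda_j(\Gamma_u)
&=\Lambda_j(\Gamma_z)-\Lambda_j(\Sigma)+O(\lambda\|z\|_{W^{1,1}})\\
&=\Lambda(\Gamma_z)-\Lambda(\Sigma)+o(e).
\end{aligned}
\end{equation}
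For the second line, expand $\Lambda_j-\Lambda=\Phi_j-\Phi$ at $\Sigma$. The linear term is $O(\|z\|_{L^1})$ and the remainder is $o(\|z\|_{H^1}^2)$.

Now let $\sigma(x,y)=(x,y-u(x))$ and $S=\sigma_\#T'$. The map $\sigma$ is bi-Lipschitz on bounded parts of $\nu\Sigma$ and preserves $\partial N$. It sends $\Gamma_v$ to $\Gamma_z$ and $\Gamma_u$ to $\Sigma$. On any rectifiable set, its tangential differential exists almost everywhere and differs from the identity by $O(\lambda)$ in local trivializations. So $\sigma^*\Lambda-\Lambda_j=o(1)$ uniformly on the tangent planes of $T'$ and $\Gamma_v$. Since $\M(T'-\Gamma_v)\le Ce$, inequality \eqref{lip} gives
\begin{equation}\label{split2}
\Lambda_j(T')-\Lambda_j(\Gamma_v)=\Lambda(S)-\Lambda(\Gamma_z)+o(e).
\end{equation}
Adding \eqref{split1} and \eqref{split2}, we obtain
\[
\Lambda_j(T')-\Lambda_j(\Gamma_u)=\Lambda(S)-\Lambda(\Sigma)+o(e).
\]
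The cycle $S-\Sigma=\sigma_\#(T'-\Gamma_u)$ has mass at most $C\beta$, hence flat norm at most $C\beta^{1+1/m}$. Lemma \ref{almost} with $\ell=\beta^{1/(2m)}$ gives
\[
\Lambda(S)-\Lambda(\Sigma)\ge-C\beta^{1+1/(2m)}=-o(e).
\]
Together with \eqref{cut}, this proves the last estimate.
\end{proof}

\subsection{Local Minimizing and Min--Max Properties}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We have $E(T)\ge c\F(T-\Sigma)^2$ in a flat neighborhood of $\Sigma$. Indeed, a sequence $T_j\to\Sigma$ with $E(T_j)<j^{-1}\F(T_j-\Sigma)^2$ would contradict Proposition \ref{replace} with $\Phi_j=\Phi$. Since $|s(T)|\le C\F(T-\Sigma)$ and the maps $\Psi_a$ are uniformly bi-Lipschitz, the second inequality follows.

Suppose that the first inequality fails for all $\varepsilon$ and $c$. Then there are cycles $\widehat T_j\to\Sigma$ such that, with
\[
a_j=s(\widehat T_j)\to0,\qquad T_j=(\Psi_{a_j}^{-1})_\#\widehat T_j,\qquad\Phi_j=\Psi_{a_j}^*\Phi,
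\]
we have
\begin{equation}\label{contra}
\Phi_j(T_j)-\Phi_j(\Sigma)<j^{-1}E(T_j).
\end{equation}
Thus $T_j\ne\Sigma$ and $T_j\to\Sigma$. The masses are bounded because $\Phi>0$. Lemma \ref{almost} gives $\liminf\Lambda(T_j)\ge\Lambda(\Sigma)$, while $\limsup\Phi(T_j)\le\Phi(\Sigma)$ by \eqref{contra}. Hence $\limsup E(T_j)\le0$. By \eqref{LS}, the first variation of $\Phi_j$ at $\Sigma$ is $\langle\tau_{a_j},\cdot\rangle_{L^2}$. So Proposition \ref{replace} applies and provides $e_j$ and $u_j$.

Since $s$ is Lipschitz,
\[
|\Pi u_j|=\bigl|s(\Gamma_{w_{a_j}+u_j})-s(\widehat T_j)\bigr|\le C\F(\Gamma_{u_j}-T_j)=o(e_j).
\]
Taylor's formula for $\A$ at $w_{a_j}$, together with \eqref{LS}, \eqref{coer} and \eqref{kappa}, gives
\[
\Phi_j(\Gamma_{u_j})-\Phi_j(\Sigma)
=\langle\tau_{a_j},\Pi u_j\rangle+\tfrac12Q(u_j,u_j)+o(e_j)
\ge\kappa E(\Gamma_{u_j})-o(e_j).
\]
That is, $\Lambda_j(\Gamma_{u_j})\ge\Lambda_j(\Sigma)-o(e_j)$. By Proposition \ref{replace}, also $\Lambda_j(T_j)\ge\Lambda_j(\Sigma)-o(e_j)$. This says that $\Phi_j(T_j)-\Phi_j(\Sigma)\ge(\kappa-o(1))e_j$, contradicting \eqref{contra}.
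\end{proof}

\begin{corollary}\label{cor}
Let $\mathcal U=\{T\in\Z:\F(T-\Sigma)<\varepsilon\}$. There is $c>0$ such that the following hold.
\begin{enumerate}
\item If $\Sigma$ is strictly stable, then $\Phi(T)-\Phi(\Sigma)\ge cE(T)\ge c^2\F(T-\Sigma)^2$ on $\mathcal U$.
\item Let $\Sigma$ be non-degenerate of index $k>0$, and let $\rho$ be small. Then $\Phi(\gamma_a)\le\Phi(\Sigma)-c|a|^2$. Every flat-continuous map $\overline B{}^k_\rho\to\mathcal U$ that agrees with $\gamma$ on $\partial B^k_\rho$ takes a value $T$ with $\Phi(T)\ge\Phi(\Sigma)+c\F(T-\Sigma)^2$.
\item The following are equivalent: $\Sigma$ is a local minimizer in $(\Z,\F)$; $\Sigma$ is a local minimizer among properly embedded submanifolds in the $C^\infty$ topology; $0$ is a local minimum of $f$. The same holds for strict local minimizers.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), $\K=0$. In (2), $Q$ is negative definite on $\K$. The composition of the given map with $s$ is the identity on $\partial B_\rho^k$, so it has a zero, where we apply Theorem \ref{main}. In (3), each condition clearly implies the next, and Theorem \ref{main} shows that the last implies the first.
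\end{proof}

Part (1) contains the tubular statement of \cite{JZZ}. Indeed, if $T$ is relatively homologous to $\Sigma$ in $K_r$ and $\Phi(T)\le\Phi(\Sigma)$, then the homotopy formula gives $\F(T-\Sigma)\le Cr$.

\subsection{Sharpness}

The graphs $\Gamma_{tu}$ show that the exponent $2$ is optimal. Properness is also needed. If $\Sigma$ touches $\partial N$ at an isolated interior point, push a disc of radius $r$ onto $\partial N$. This saves energy of order $r^m$ at a cost $O(r^{m+1})$.

Corollary \ref{cor}(1) has a converse. Suppose only that $\Phi(T)-\Phi(\Sigma)\ge cE(T)$ near $\Sigma$. Testing with $\Gamma_{tu}$ gives strict stability. Next, take $R$ as in \eqref{ell}, scale it by $r$, and transplant it to $N$ by a chart as in Lemma \ref{almost}. Dividing by $r^m$ and letting $r\to0$ gives \eqref{ell} with $\kappa=c$. So \emph{the excess inequality holds if and only if $\Sigma$ is strictly stable and $\Phi$ is elliptic along $\Sigma$.} The same blow-up shows that every local minimizer satisfies \eqref{ell} with $\kappa=0$.

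\begin{example}\label{ex}
Let $\Sigma=[0,1]\times\mathbb T^2$ lie at $y=0$ in the flat product $N=\Sigma\times\mathbb T^3$, and let $\mathbb G=\mathbb Z$. Take a positive function $w(y)$ equal to $1+|y|^2$ near $0$. For small $\delta>0$ put
\[
\Phi(\xi)=w(y)\,\bigl|\xi+\delta^{-2}(dy^1\wedge dy^2\wedge dy^3)(\xi)\;\partial_{x^1}\wedge\partial_{x^2}\wedge\partial_{x^3}\bigr| .
\]
At each point this is a Hilbert norm on $3$-vectors, so it is elliptic in Almgren's sense \cite[5.1.2]{Fe}. Its Lagrangian is
\[
w(u)\sqrt{(1+\delta^{-2}\det Du)^2+|Du|^2+|\operatorname{cof}Du|^2+(\det Du)^2}.
\]
Thus $\Sigma$ is critical, and $Q(u,u)=\int(|Du|^2+2|u|^2)$ is positive definite.

Fix a smooth compactly supported map $v$ from the closed half-space to $\R^3$ with $\int\det Dv=-1$. This is possible because the boundary values of $v$ may enclose volume. At a point of $\partial\Sigma$, the graph of $\delta v$ changes the frozen energy by $-\delta+O(\delta^2)<0$. Hence $\Sigma$ is strictly stable but is not a local minimizer, even in a tubular neighborhood.
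\end{example}

\section{Application to Min--Max Theory}\label{s5}

In this section $N$ is connected of dimension $n+1\ge3$, $m=n$ and $\mathbb G=\mathbb Z_2$. Let $\Z^0$ be the component of $0$ in $\Z$, and let $\bar\lambda$ generate $H^1(\Z^0;\mathbb Z_2)$. A \emph{$k$-sweepout} is a flat-continuous map $\Theta:X\to\Z^0$ on a finite complex, with $\Theta^*\bar\lambda^k\ne0$ and with no concentration of mass:
\[
\lim_{r\to0}\ \sup_{w\in X,\,z\in N}\|\Theta(w)\|(B_r(z))=0 .
\]
Simplicial and cubical complexes give the same notion. The width is $\omega_k(g)=\inf_\Theta\sup_w\M(\Theta(w))$, and it is continuous in $g$. We quote two results.
\begin{itemize}
\item[(W1)] The infimum is unchanged if only sweepouts continuous in the mass norm are used \cite[Corollary 2.13]{LMN}.
\item[(W2)] If $n+1\le7$, then for generic $g$ the width $\omega_k(g)$ is the area of a two-sided, properly embedded, non-degenerate free-boundary minimal hypersurface \cite[Theorems 1.1 and 1.3]{SWZ}.
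\end{itemize}

\subsection{A Perturbation of the Metric}

Let $\Sigma$ be a two-sided, properly embedded free-boundary minimal hypersurface of $(N,g)$ with area $L=\omega_k(g)$. We use the coordinates $(x,y)\in\Sigma\times\R$ and the function $h$ of Section \ref{s3}, but we keep the metric $g$. Let $\phi(y)\ge0$ be a compactly supported cutoff equal to $1$ on $[-2,2]$. For small $t>0$ put
\[
g_t=g-t\,(h\,g+\phi\,dy^2).
\]
Along $\Sigma$, the vector $\partial_y$ is still normal. On the level sets of $y$ we have $g_t=g+O(y^2)$. So $\Sigma$ is a free-boundary minimal hypersurface of area $L$ for $g_t$ as well.

\begin{proposition}\label{drop}
If $\Sigma$ is non-degenerate for $g_t$, with index $p\ne k$, then $\omega_k(g_t)<L$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{C}, assuming Proposition \ref{drop}]
Consider all pairs $(g,\Sigma)$ in which $\Sigma$ is a two-sided, properly embedded, non-degenerate free-boundary minimal hypersurface for $g$. By the implicit function theorem, each pair has a neighborhood $U\times\mathcal W$ in the smooth topologies such that every $g'\in U$ has exactly one free-boundary minimal hypersurface $\Sigma(g')$ in $\mathcal W$. It depends continuously on $g'$ and is non-degenerate of constant index.

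By second countability, countably many such neighborhoods $U_i\times\mathcal W_i$ cover all the pairs. Call the corresponding branches $\Sigma^i(g)$. The set
\[
C_i=\{g\in U_i:\omega_k(g)=\mathcal H^n_g(\Sigma^i(g))\}
\]
is closed in $U_i$, so $C_i\setminus\operatorname{int}C_i$ is nowhere dense. By (W2), $\bigcup C_i$ is residual. Hence the open set $\bigcup\operatorname{int}C_i$ is dense.

Let $g\in\operatorname{int}C_i$ and $\Sigma=\Sigma^i(g)$. For small $t$ we have $g_t\in C_i$, and $\Sigma^i(g_t)=\Sigma$ by uniqueness. So $\omega_k(g_t)=L$, and Proposition \ref{drop} forces the index to be $k$.
\end{proof}

It remains to prove the proposition. Fix $t$, and write $\M'$ for the mass in $g_t$. On hyperplanes $P$ define $q=h+\phi\,|dy|_P|^2$, and put $\D(T)=\int q\,d|T|$. The ratio of the area elements of $g_t$ and $g$ is at most $\sqrt{1-tq}$. Therefore
\begin{equation}\label{shrink}
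\M'(T)\le\M(T)-\tfrac t2\D(T).
\end{equation}
Set
\[
\mathcal N_\delta=\{T\in\Z:\F(T-\Sigma)<\delta,\ \M'(T)<L+\delta\}.
\]
As $\delta\to0$, the elements of $\mathcal N_\delta$ converge uniformly to $\Sigma$ as varifolds.

\subsection{Lowering the Slices Away from \texorpdfstring{$\Sigma$}{Sigma}}

\begin{lemma}\label{localize}
For every $\delta>0$ there are $\tau>0$, a $k$-sweepout $\Theta:X\to\Z^0$ and subcomplexes with $X=X_0\cup Y$, such that $\M'(\Theta)\le L-\tau$ on $X_0$ and $\Theta(Y)\subset\mathcal N_\delta$.
\end{lemma}

\begin{proof}
Let $\Sigma_i$ be the components of $\Sigma$. If cycles of bounded mass have $\D\to0$, then by the constancy theorem their flat limits are unions of components, possibly empty. Decrease $\delta$ so that every such union other than $\Sigma$ has flat distance greater than $\delta$ from $\Sigma$.

\medskip\noindent\textbf{Step 1. The cost of squeezing.}
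Fix a cutoff $\zeta:\R\to[0,1]$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. For a smooth function $\psi:\Sigma\to[0,1]$, put
\[
S_\psi(x,y)=\bigl(x,(1-\psi(x)\zeta(y))\,y\bigr),\qquad
b(\psi)=\psi+|\nabla\psi|+|\nabla\psi|^2 .
\]
We extend $S_\psi$ by the identity.

Write a unit $n$-vector in $K_2$ as $\xi=\xi_0+\xi_1\wedge\partial_y$, with $\xi_0$ and $\xi_1$ tangent to the factor $\Sigma$. Then $|y|+|\xi_1|\le C\sqrt q$. The function $|\xi|_{g_t}^2$ is quadratic in $(\xi_0,\xi_1)$. Its derivative in $(y,\xi_1)$ vanishes at $(y,\xi_1)=0$, because $\Sigma$ is minimal and $\partial_y$ is normal. The map $S_\psi$ fixes $x$ and $\xi_0$, changes $y$ by $O(\psi|y|)$, and changes $\xi_1$ by $O(\psi|\xi_1|+|\nabla\psi||y|)$. So its Jacobian is at most $1+Cb(\psi)q$.

Suppose that $\psi=1$ on an open set $U\subset\Sigma$, possibly empty. Then $S_\psi=\pi$ on $C_U=U\times(-1,1)$. It follows that
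\begin{equation}\label{squeeze}
\M'((S_\psi)_\#T)\le\M'(T)+C_1\cost(T,\psi)-\gain(T,U),
\end{equation}
where
\[
\cost(T,\psi)=\int_{K_2}b(\psi)\,q\,d|T|,\qquad
\gain(T,U)=\M'(T\llcorner C_U)-\M'\bigl(\pi_\#(T\llcorner C_U)\bigr).
\]

Fix a chart $\overline B{}^n_2$ in the interior of each $\Sigma_i$. Since $n\ge2$, a logarithmic cutoff gives $\psi_0\in C_c^\infty(B_1^n;[0,1])$, equal to $1$ on some ball $B_\sigma^n$, with $\int b(\psi_0)$ as small as we wish. Call $\psi$ a \emph{bump} if it equals $\psi_0(\cdot-x_i)$ in the $i$-th chart for every $i$, where $|x_i|\le1$, and vanishes elsewhere. Averaging over the centers $x_i$ shows that $\psi_0$ can be fixed so that every $T$ admits a bump with
\begin{equation}\label{bump}
\cost(T,\psi)\le\epsilon\,\D(T),\qquad\epsilon:=\frac{t}{8C_1(k+1)^2}.
\end{equation}

\medskip\noindent\textbf{Step 2. The gain.}
Let $\mathcal V$ be the compact space of varifolds of mass at most $L+1$. We claim that there are $c_1>0$ and a neighborhood $\mathcal O\subset\mathcal V$ of the free-boundary stationary varifolds of $g$ with the following property. If
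\[
|T|\in\mathcal O,\qquad\M(T)\ge L-c_1,\qquad\D(T)\le c_1,\qquad\F(T-\Sigma)\ge\delta,
\]
then for every choice of centers, some ball $U=B_\sigma(x_i)$ has $\gain(T,U)\ge c_1$.

Otherwise, take counterexamples $T_j$ as $c_1\to0$ and $\mathcal O$ shrinks. After passing to a subsequence, the centers converge, and $T_j$ converges to a union of components $\Sigma'\ne\Sigma$. Also $|T_j|\to V$, where $V$ is free-boundary stationary, $\|V\|(N)\ge L$ and $\int q\,dV=0$. So $V$ is carried by the tangent planes of $\Sigma$.

Let $r$ be the distance to $\partial N$. Test $V$ with $r\nabla r$, cut off in a collar whose width tends to zero. Since $|\nabla^\Sigma r|=1$ on $\partial\Sigma$, this gives $\|V\|(\partial\Sigma)=0$. By the constancy theorem, $V=\sum\theta_i|\Sigma_i|$ with constants $\theta_i\ge0$.

Since $\|V\|(N)>\M(\Sigma')$, some $\theta_i$ exceeds the multiplicity $\theta_i'\in\{0,1\}$ of $\Sigma'$ on $\Sigma_i$. We have $\|T_j\|(N\setminus K_{1/2})\to0$. Slicing as in Lemma \ref{basic} then gives $\pi_\#(T_j\llcorner\{|y|<1\})\to\Sigma'$ in mass. For the balls $U_j\to U$ in $\Sigma_i$, it follows that
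\[
\liminf\gain(T_j,U_j)\ge(\theta_i-\theta_i')\,\mathcal H^n(U)>0 .
\]
This contradiction proves the claim.

\medskip\noindent\textbf{Step 3. Pull-tight.}
We recall the standard construction \cite{Pi}. Take a smaller open neighborhood $\mathcal O'\Subset\mathcal O$ of the stationary varifolds. By compactness, there are finitely many vector fields $X_l$ tangent to $\partial N$, and continuous functions $\phi_l\ge0$ on $\mathcal V$, such that $\delta V(X_l)\le-1$ on $\spt\phi_l$, $\sum\phi_l\le1$, and $\sum\phi_l=1$ off $\mathcal O'$. Flow each cycle $T$ along $\sum\phi_l(|T|)X_l$ for a fixed short time. This never increases mass, lowers it by a fixed amount off $\mathcal O'$, and maps $\mathcal O'$ into $\mathcal O$.

Apply this to the sweepouts of (W1), restricted to their $k$-skeleta. We get $c_2\in(0,c_1)$ with the following property. For every small $\tau>0$ there is a $k$-sweepout $\Theta_0$ on a $k$-dimensional complex $X$, continuous also in the varifold topology, with $\M(\Theta_0)\le L+\tau$, all of whose slices of mass at least $L-c_2$ lie in $\mathcal O$.

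\medskip\noindent\textbf{Step 4. Gluing the squeezes.}
Take a small $\eta\in(0,c_1)$ and put $\tau=t\eta/8$. By the first paragraph of the proof, the set $\{\D(\Theta_0)\le\eta\}$ is the union of two compact sets: $X_{\rm near}$, on which $\F(\Theta_0-\Sigma)<\delta/2$, and $X_{\rm far}$, on which $\F(\Theta_0-\Sigma)\ge\delta$.

By \eqref{bump} and continuity, we can cover $X_{\rm far}$ by finitely many open sets $O_l\subset\{\F(\Theta_0-\Sigma)>\delta/2\}$, with bumps $\psi_l$ such that $\cost(\Theta_0,\psi_l)<2\epsilon\eta$ on $O_l$. Since $\dim X=k$, we may refine the cover so that each point lies in at most $k+1$ of its sets. Choose $\rho_l\in C_c(O_l;[0,1])$ with $\max_l\rho_l=1$ on $X_{\rm far}$. Define
\[
\psi_w=1-\prod_l\bigl(1-\rho_l(w)\psi_l\bigr),\qquad
\Theta(w)=(S_{\psi_w})_\#\Theta_0(w).
\]

The map $\Theta$ is flat-continuous, and scaling $\psi_w$ gives a homotopy to $\Theta_0$. It also has no concentration of mass. Indeed, the maps $S_{\psi_w}$ are uniformly Lipschitz and move points only along the segments $\{x\}\times[-2,2]$. The measures $\|\Theta_0(w)\|$ form a compact family and vanish on these segments, since $n\ge2$. So they are uniformly small on thin neighborhoods of the segments. Thus $\Theta$ is a $k$-sweepout.

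Since $b(\psi_w)\le(k+1)\sum_{l:\,w\in O_l}b(\psi_l)$, we have
\[
C_1\cost(\Theta_0(w),\psi_w)\le2C_1(k+1)^2\epsilon\eta=2\tau\qquad\text{for all }w\in X .
\]
If $\D(\Theta_0(w))\ge\eta$, then \eqref{shrink} and \eqref{squeeze} give
\[
\M'(\Theta(w))\le L+\tau-4\tau+2\tau=L-\tau .
\]
If $w\in X_{\rm far}$, then either $\M(\Theta_0(w))<L-c_2$, or Step 2 applies to the centers of a bump with $\rho_l(w)=1$. In both cases $\M'(\Theta(w))\le L+3\tau-c_2$. This is at most $L-\tau$ when $\eta$ is small.

Finally, subdivide $X$ finely. Let $Y$ be the union of the closed cells that meet $X_{\rm near}$, and let $X_0$ be the union of the other closed cells. On $Y$ we have $\F(\Theta_0-\Sigma)<\delta/2$, and hence $\Theta=\Theta_0$. So $\Theta(Y)\subset\mathcal N_\delta$ once $\tau<\delta$.
\end{proof}

\subsection{Removing the Slices Near \texorpdfstring{$\Sigma$}{Sigma}}

\begin{lemma}\label{contract}
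For every $\delta>0$ there are $\delta'\in(0,\delta)$ and a flat-continuous homotopy $H_r:\mathcal N_{\delta'}\to\mathcal N_\delta$, $0\le r\le1$, with $H_0\equiv\Sigma$ and $H_1=\mathrm{id}$. Applied to a family without concentration of mass, it produces a family without concentration of mass.
\end{lemma}

\begin{proof}
We work in the metric $g_t$. By the isoperimetric inequality, each $T$ near $\Sigma$ equals $\Sigma+\partial\Omega_T$ for a unique set $\Omega_T$ of small volume. The set $\Omega_T$ depends continuously on $T$ in $L^1$.

Take a Morse function $\varphi$ with values in $(0,1)$ on a closed manifold containing $N$ as a domain. Choose it so that its level sets meet $\Sigma$ in $\mathcal H^n$-null sets. The measures $\nu_r=\mathcal H^n\llcorner\{\varphi=r\}$ are weakly continuous in $r$, and satisfy $\nu_r(B_\sigma(z))\le C\sigma^n$. Put
\[
H_r(T)=\Sigma+\partial(\Omega_T\cap\{\varphi<r\}).
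\]
Writing $u^+$ for the upper approximate limit of $u$, we have
\begin{equation}\label{H}
\|H_r(T)\|\le\|T\|\llcorner\{\varphi<r\}+\|\Sigma\|\llcorner\{\varphi>r\}+1_{\Omega_T}^+\,\nu_r .
\end{equation}
This proves the assertion about concentration.

Let $T_j\in\mathcal N_{1/j}$ and $r_j\to r$. It suffices to show that $\limsup\M'(H_{r_j}(T_j))\le L$. Since $\|T_j\|\to\|\Sigma\|$ weakly, the first two terms of \eqref{H} have total mass tending to $L$.

For the third term we use the Meyers--Ziemer inequality \cite[Theorem 5.12.4]{Zi}. It states that the growth bound on $\nu_r$ implies $\int u^+\,d\nu_r\le C\|u\|_{BV}$ for $u\ge0$. Apply it to $u_j=\chi1_{\Omega_{T_j}}$, where the cutoff $\chi$ vanishes near $\Sigma$ and equals $1$ off $K_\sigma$. Since $\|u_j\|_{BV}\to0$, the mass of the third term is at most $\sup_r\nu_r(K_\sigma)+o(1)$. This supremum tends to $0$ with $\sigma$, because the $\nu_r$ form a compact family and $\nu_r(\Sigma)=0$.
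\end{proof}

\begin{proof}[Proof of Proposition \ref{drop}]
Apply Theorem \ref{main} to the area functional of $g_t$, so that $\K\cong\R^p$. Decrease $\rho$ so that $D^2f<0$ and $\F(\gamma_a-\Sigma)<\varepsilon/2$ on $\overline B=\overline B{}^p_\rho$. Put $f_T(a)=\M'((\Psi_a)_\#T)$. For small $\delta$, every $T\in\mathcal N_\delta$ satisfies
\begin{equation}\label{three}
f_T\text{ is concave},\qquad f_T\le L-\delta\ \text{ on }\partial B,\qquad\max_{\overline B}f_T\ge L .
\end{equation}
The first two properties hold because varifold closeness makes $f_T$ close to $f$ in $C^2$. For the third, the map $a\mapsto s((\Psi_a)_\#T)$ is continuous and within $C\delta$ of the identity. So it has a zero, and there Theorem \ref{main} gives $f_T\ge L$.

Take $\delta'$ from Lemma \ref{contract}, and apply Lemma \ref{localize} with $\delta'$. If $Y$ is empty, we are done. Otherwise let $W=X_0\cap Y$.

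For fixed $a$, the condition $f_{\Theta(w)}(a)>L-\tau$ is open in $w$, by lower semicontinuity of mass. For fixed $w\in W$, it defines a nonempty convex set of $a$, by \eqref{three}. A partition of unity therefore gives a continuous map $\alpha:W\to\overline B$ with
\[
f_{\Theta(w)}(\alpha(w))>L-\tau\ge f_{\Theta(w)}(0).
\]
In particular $\alpha\ne0$, and $W$ is empty if $p=0$. Put $\beta=-\rho\,\alpha/|\alpha|$. By concavity, $f_{\Theta(w)}\le L-\tau$ on the segment from $0$ to $\beta(w)$.

Let $CY=(Y\times[0,1])/(Y\times\{0\})$, with $Y$ identified with $Y\times\{1\}$. On the contractible space $P=CY\times\overline B$ define
\[
\widehat\Theta\bigl((w,r),a\bigr)=(\Psi_a)_\#H_r(\Theta(w)).
\]
This map extends $\Theta$ from $Y\times\{0\}\subset P$ and has no concentration of mass. By \eqref{three}, it satisfies $\M'\le L-\delta$ on $CY\times\partial B$.

Choose a mod $2$ cellular $k$-cycle of $X$ on which $\Theta^*\bar\lambda^k$ is nonzero. Write it as $c_0+c_1$, with $c_0$ in $X_0$ and $c_1$ in $Y$. Then $z=\partial c_1$ lies in $W$. The homotopy $(w,r)\mapsto(w,r\beta(w))$ sweeps out a $k$-chain $c_2$ in $P$, from $z$ to a reduced $(k-1)$-cycle $z'$ in $CY\times\partial B$. If $p=0$, then $z'=0$. If $p>0$, then
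\[
\widetilde H_{k-1}(CY\times\partial B;\mathbb Z_2)=\widetilde H_{k-1}(S^{p-1};\mathbb Z_2)=0,
\]
because $p\ne k$. In either case $z'=\partial c_3$ for a chain $c_3$ in $CY\times\partial B$.

The cycle $c_1+c_2+c_3$ bounds in $P$. Hence the singular cycle
\[
\Theta_\#c_0+\widehat\Theta_\#(c_2+c_3)
\]
is homologous to $\Theta_\#(c_0+c_1)$, and $\bar\lambda^k$ is nonzero on it. Gluing its simplices along paired faces and subdividing gives a $k$-sweepout. All of its slices satisfy $\M'\le L-\min\{\tau,\delta\}$. Therefore $\omega_k(g_t)<L$.
\end{proof}

\end{document}
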